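\documentclass[preprint]{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{A sum rule for coherent molecular rectifiers and the size of an ideal diode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rectification by a coherent junction with $N$ orbitals and arbitrary connectivity is studied. A sum rule with an optimal constant bounds the contrast between the two bias polarities in terms of the voltage drop profile alone. Together with a matching construction it determines, up to an absolute factor, how many orbitals are needed to reproduce an ideal diode within an error $\delta$ at all voltages from $U_1$ to $U_2\ge2U_1$. At thermal energy $\tau$ the number is of order $L\ln(U_2/U_1)+L^2\tau/eU_1$, with $L=\ln(1/8\delta)$. The rectification ratio that can be sustained over a voltage range is bounded as well, again with an optimal constant. Sites in series are proved to need superpolynomially more orbitals than the optimal junctions.
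\end{abstract}

\end{frontmatter}

\section{Introduction}

The diode has been a test case for molecular electronics since the proposal of Aviram and Ratner~\cite{AR}. Asymmetric currents can come from unequal tunnel barriers~\cite{Kornilovitch} or from donor and acceptor units whose levels move with the bias~\cite{Elbing}; see Ref.~\cite{Guo} for a recent review. Pump and Cuniberti~\cite{PC} reduced the second mechanism to a coherent two-site model. Later designs use interference~\cite{Andrews,Osborne} or more sites in series. With four sites that align at a chosen voltage, Perrin \textit{et al}.~\cite{Perrin} predicted rectification ratios above $10^6$. Limits on the ratio have been estimated for barrier models~\cite{Armstrong} and for a single level~\cite{Garrigues}.

Each of these studies concerns a particular family of junctions. Here we optimize over all junctions with $N$ orbitals, and ask for nearly full forward conduction and nearly no reverse conduction over a whole range of voltages. To our knowledge, neither a general limit nor a design of optimal size has been given for this problem. We obtain both, at every temperature.

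\section{System and Method}

We keep the assumptions of Ref.~\cite{PC}: noninteracting electrons, one wide-band channel in each lead, and level shifts linear in the bias. With $V=eU$, the chemical potentials are $\pm V/2$ and the molecular Hamiltonian is
\begin{equation}
H(V)=H_0+V\eta,\qquad \|\eta\|\le\tfrac12 .
\end{equation}
Here $H_0$ and $\eta$ are Hermitian $N\times N$ matrices. The eigenvalues $\eta_j$ of $\eta$, called lever arms, describe the voltage drop. The bound on them says that no level moves faster than an electrode. The self-energies are $-iw_{\rm L}w_{\rm L}^\dagger$ and $-iw_{\rm R}w_{\rm R}^\dagger$, with arbitrary coupling vectors forming the $N\times2$ matrix $W=(w_{\rm L},w_{\rm R})$. The Green function, scattering matrix and transmission are
\begin{equation}
G=(E-H(V)+iWW^\dagger)^{-1},\quad S=1-2iW^\dagger GW,\quad T(E,V)=|S_{21}|^2 .
\end{equation}
For real $E$ and $V$, $S$ is unitary. The basic model of Ref.~\cite{PC} has two sites in series and $\eta_1=-\eta_2=1/4$.

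Let $\tau$ be the temperature in energy units. The Landauer current is $I=(2e^2/h)\,U g(V)$, where
\begin{equation}\label{rho}
g(V)=\int dE\,\rho_V(E)\,T(E,V),\qquad
\rho_V=\frac{\sinh(V/2\tau)}{V[\cosh(E/\tau)+\cosh(V/2\tau)]}.
\end{equation}
The weight $\rho_V=(f_{\rm L}-f_{\rm R})/V$ is the probability density of $E=sV+\tau\xi$. Here $s$ is uniform on $[-\frac12,\frac12]$, and $\xi$ is independent of $s$ with density $1/[4\cosh^2(\xi/2)]$. For both polarities, therefore,
\begin{equation}\label{lines}
g(V)=\langle F(V)\rangle_{s,\xi},\qquad F(V)=T(sV+\tau\xi,V).
\end{equation}
The rectification ratio is $R(V)=g(V)/g(-V)$. We call a junction \emph{$\delta$-ideal} on $[V_1,V_2]$, $V_1>0$, if
\begin{equation}
g(V)\ge1-\delta\quad\text{and}\quad g(-V)\le\delta\qquad\text{for all }V_1\le V\le V_2 .
\end{equation}

We build junctions with four rules, in which $\eta$ is always diagonal. Rule (B) is the cascade of quantum optics~\cite{Gardiner}. Rule (D) adapts the completion and factorization steps of quantum signal processing~\cite{LYC,Haah}.

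\textit{(A) One orbital.} Take a level $\epsilon+\eta_1V$ and $W=\sqrt\Delta\,v^\dagger$, with a unit vector $v\in\mathbb C^2$. Then
\begin{equation}\label{one}
S=1-P+Pe^{i\omega},\qquad e^{i\omega}=\frac{x-i}{x+i},\qquad x=\frac{E-\epsilon-\eta_1V}{\Delta},
\end{equation}
where $P=vv^\dagger$ and $\omega=2\arctan x-\pi$.

\textit{(B) Products.} Given two junctions, put
\begin{equation}
H=\begin{pmatrix}H_1&iW_1W_2^\dagger\\-iW_2W_1^\dagger&H_2\end{pmatrix},\qquad
W=\begin{pmatrix}W_1\\W_2\end{pmatrix}.
\end{equation}
Then $G$ is block triangular, with diagonal blocks $G_1,G_2$ and lower block $-2iG_2W_2W_1^\dagger G_1$. Hence $S=S_2S_1$. In addition, complex conjugation of $H$ and $W$ gives $S^{\rm T}$, and $W\to WY$ gives $Y^\dagger SY$ for any constant unitary $Y$.

\textit{(C) Real parameters.} If $S=S^{\rm T}$ for all $E$ and $V$, a real junction with $2N$ orbitals has the same $S$. Indeed, $S=(1-iK)(1+iK)^{-1}$ with $K=W^\dagger(E-H)^{-1}W$, so $K$ is symmetric. The Hamiltonian $H\oplus\bar H$ with couplings $W/\sqrt2$ and $\bar W/\sqrt2$ yields $(K+K^{\rm T})/2=K$. In the basis $(|j\rangle+|j'\rangle)/\sqrt2$, $i(|j\rangle-|j'\rangle)/\sqrt2$ all its parameters are real, and the lever arms are unchanged.

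\textit{(D) Small rotations.} Let $\omega_1,\omega_2$ be the phases of two orbitals, and let $\omega$ be $\omega_1$, $\omega_2$ or $\omega_2-\omega_1$. Let $\beta(\omega)$ be a real trigonometric polynomial of degree at most $n$, with $|\beta|\le1$ and $\beta(0)=0$. Then there is a junction with at most $16n$ orbitals whose $S$ equals, up to a scalar phase, a matrix $M$ with
\begin{equation}\label{rot}
\|M-1-i\beta\sigma_x\|\le2\beta^2 .
\end{equation}

To see this, put $a=1-(\beta^2+\beta^4)/2$. Then
\[
1-a^2-\beta^2=\beta^4[1-(1+\beta^2)^2/4]\in[0,\beta^4].
\]
By the Fej\'er--Riesz theorem this equals $b^2+c^2$, with real trigonometric polynomials $b,c$ of degree at most $4n$. The matrix $M=a+i(\beta\sigma_x+b\sigma_y+c\sigma_z)$ lies in SU(2) and satisfies Eq.~(\ref{rot}).

With $\zeta=e^{i\omega}$, the matrix polynomial $\tilde M(\zeta)=\zeta^{4n}M$ is unitary on the unit circle, has determinant $\zeta^{8n}$, and obeys $\tilde M(1)=1$. Choose a rank-one projector $P$ with $P\tilde M(0)=0$. Then $(1-P+P/\zeta)\tilde M$ is a polynomial with the same properties and determinant $\zeta^{8n-1}$. After $8n$ steps the determinant is $1$. The inverse of the remainder is then a polynomial in $\zeta$ (its adjugate) and in $1/\zeta$ (its adjoint), so the remainder is the constant $1$. Thus $\tilde M$ is a product of $8n$ factors $1-P+Pe^{i\omega}$.

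For $\omega=\omega_1$ or $\omega_2$, each factor is one orbital. For $\omega=\omega_2-\omega_1$ it equals $e^{-i\omega_1}(1-P+Pe^{i\omega_2})(P+(1-P)e^{i\omega_1})$, which takes two. Rule (B) completes the argument.

\section{Results and Discussion}

\textit{A single voltage.} Consider first two levels $\pm a$, $a=(V+V_0)/4$, which move as in Ref.~\cite{PC}. We connect them in parallel, with equal widths $\Delta$ and $P=(1\pm\sigma_x)/2$. Then
\begin{equation}
T=\tfrac14\left|e^{i\omega_1}-e^{i\omega_2}\right|^2
=\frac{4\Delta^2a^2}{(E^2-a^2+\Delta^2)^2+4\Delta^2a^2}.
\end{equation}
At $V=-V_0$ this vanishes for every $E$, through the cancellation known from parallel quantum dots~\cite{Kubala}. Hence $R(V_0)=\infty$ at any temperature. For $\Delta=V_0/\sqrt6$, Jensen's inequality and the moments $\langle\xi^2\rangle=\pi^2/3$, $\langle\xi^4\rangle=7\pi^4/15$ give
\begin{equation}
\frac1{g(V_0)}\le\left\langle\frac1T\right\rangle
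=\frac{31}{30}+\frac23\Big(\frac{\pi\tau}{V_0}\Big)^2+\frac{14}5\Big(\frac{\pi\tau}{V_0}\Big)^4 .
\end{equation}
With the level spacing of Ref.~\cite{PC}, $V_0=1.8$~eV, so $g(V_0)>0.96$ up to room temperature. The ratio at one voltage thus has no limit, even at nearly full forward conductance.

\textit{A range of voltages.} Let $N_{\min}$ be the smallest number of orbitals in a junction that is $\delta$-ideal on $[V_1,V_2]$. Our main result is that, for all $\tau\ge0$, $0<\delta\le1/25$ and $V_2\ge2V_1$,
\begin{equation}\label{main}
\boxed{\ \frac{\Phi}{\pi^2}\le N_{\min}\le C\,\Phi,\qquad
\Phi=L\ln\frac{V_2}{V_1}+L^2\Big(\frac\tau{V_1}-\frac\tau{V_2}\Big),\ }
\end{equation}
where $L=\ln[1/(8\delta)]>1$ and $C$ is an absolute constant. The upper bound is attained with real parameters and with the lever arms $\pm1/4$ of Ref.~\cite{PC}. We derive the lower bound first.

\textit{The sum rule.} Let $D(E,V)=T(E,V)-T(E,-V)$. Every junction obeys
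\begin{equation}\label{sum}
\int_0^\infty\frac{dV}{V^2}\int_{-\infty}^{\infty}dE\,\ln\frac1{1-D(E,V)^2}\le2\pi^2\sum_j|\eta_j|\le\pi^2N .
\end{equation}
Level positions, hoppings and contact strengths do not appear on the right. The relation resembles the Bode--Fano limit~\cite{Fano}, which constrains the frequency response of one fixed network. Equation~(\ref{sum}) instead compares two states of a network and integrates over the control parameter.

For the proof, fix a real $E$ at which $G_0=G(E,V{=}0)$ exists; this excludes finitely many values. Define
\[
y(V)=[S(E,-V)^\dagger S(E,V)]_{11},
\]
so that $y(0)=1$ and $y(-V)=\overline{y(V)}$. Write $T(E,\pm V)=\sin^2\theta_\pm$ with $0\le\theta_\pm\le\pi/2$. The triangle inequality gives $|y|\le\cos(\theta_+-\theta_-)$. Since $D=\sin(\theta_+-\theta_-)\sin(\theta_++\theta_-)$, we have $|y|^2\le1-D^2$.

Let $\lambda_j(E)$ be the eigenvalues of $\eta G_0$. By Cramer's rule, $S$ multiplied by $\det(1-V\eta G_0)=\prod_j(1-\lambda_jV)$ is a polynomial in $V$. Hence there are complex numbers $\nu_k$ with
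\[
y(V)=\frac{\prod_k(1-\nu_kV)}{\prod_j(1-\lambda_jV)(1+\bar\lambda_jV)},\qquad
|y|^2=|y(V)y(-V)|=\frac{\prod_k|1-\nu_k^2V^2|}{\prod_j|1-\lambda_j^2V^2|^2}.
\]
We use the elementary integral $\int_0^\infty\ln|1-\lambda^2V^2|\,dV/V^2=\pi|{\rm Im}\,\lambda|$. The numerator contributes with a negative sign and can be dropped:
\begin{equation}\label{fixedE}
\int_0^\infty\frac{dV}{V^2}\ln\frac1{1-D^2}\le2\pi u(E),\qquad u(E)=\sum_j|{\rm Im}\,\lambda_j(E)| .
\end{equation}
Eigenvalue sums of this type also occur in Hein\"avaara's work on Hermitian matrix pencils~\cite{Heinavaara}.

To integrate $u$, take ${\rm Im}\,E>0$. For real $V$ the matrix $G_0^{-1}-V\eta$ has a positive definite imaginary part and is invertible. So $\eta G_0$ has no nonzero real eigenvalue. Next, let $r$ be the rank of $\eta$. The coefficient of $V^r$ in $\det(G_0^{-1}-V\eta)$ is a nonzero multiple of the determinant of the block of $G_0^{-1}$ on $\ker\eta$. That block also has a positive definite imaginary part. So exactly $r$ eigenvalues $\lambda_j$ are nonzero.

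As $E$ varies in the upper half-plane, these eigenvalues therefore never meet the real axis. The sums $\Lambda_+$ and $\Lambda_-$ of those above and below it are analytic in $E$, being locally contour integrals of the resolvent. It follows that $u={\rm Im}(\Lambda_+-\Lambda_-)$ is harmonic and nonnegative.

As $b\to\infty$, $ib\,\eta G_0(ib)\to\eta$, so $b\,u(ib)\to\sum_j|\eta_j|$. The Poisson representation of nonnegative harmonic functions now gives
\[
\int dE\,u(E+ib)=\pi\sum_j|\eta_j|\qquad\text{for every }b>0 .
\]
By continuity of eigenvalues and Fatou's lemma, the integral on the real axis is no larger. Integrating Eq.~(\ref{fixedE}) over $E$ proves Eq.~(\ref{sum}).

\textit{The lower bound.} Take a $\delta$-ideal junction and $V\in[V_1,V_2]$. The function $X=2(1-D)$ satisfies $X\ge1-D^2$ and $\int\rho_VX\,dE\le4\delta$. Let $A$ be the interval $|E|\le V/2+\tau L$, and put $d(E)=\max(|E|-V/2,0)/\tau$, with $d=0$ on $A$ if $\tau=0$. From Eq.~(\ref{rho}) and $\tanh x\ge x/(1+x)$,
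\[
\rho_V\ge\frac{\tanh(V/2\tau)}{2V}\,e^{-d}\ge\frac{e^{-d}}{2(V+2\tau)}\ge\frac{e^{-d}}{2|A|}.
\]
Jensen's inequality gives $\int_A\ln(\rho_VX)\,dE\le|A|\ln(4\delta/|A|)$. Therefore
\[
\int dE\,\ln\frac1{1-D^2}\ge\int_AdE\,\ln\frac{|A|\rho_V}{4\delta}\ge\int_A(L-d)\,dE=LV+L^2\tau .
\]
Inserting this into Eq.~(\ref{sum}) yields $\Phi\le2\pi^2\sum_j|\eta_j|\le\pi^2N$. For example, $\delta=10^{-6}$ between 10~mV and 1~V at 300~K requires at least 42 orbitals.

\textit{The upper bound.} We first build a junction whose transmission is slightly above $1/2$ at forward bias and slightly below it at reverse bias. We then amplify the difference. All constants implied by $O(\cdot)$ are absolute.

Put $E_c=V_1+\tau\ln(4/\delta)$ and consider the region
\begin{equation}\label{region}
V_1\le|V|\le V_2,\qquad|E|\le|V|/2+E_c .
\end{equation}
The weight of $\rho_V$ outside it is at most $2e^{-E_c/\tau}\le\delta/2$. It suffices to achieve, within this region, $T\ge1-\delta/2$ for $V>0$ and $T\le\delta/2$ for $V<0$.

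\textit{Step 1: a function with the sign of the bias.} Two orbitals with levels $\pm V/4$ and width $\Delta$ have $x_{1,2}=(E\mp V/4)/\Delta$. Their phases satisfy
\begin{equation}\label{psi}
\psi_\Delta\equiv\sin\omega_1-\sin\omega_2+\sin(\omega_2-\omega_1)=\frac{4(x_2-x_1)}{(1+x_1^2)(1+x_2^2)} .
\end{equation}
This has the sign of $V$ at every energy. Take the widths $\Delta_k=2^kV_1$ for $0\le k\le k_0=\lceil\log_2(V_2/V_1)\rceil$. Because $|\sin\omega|\le2\min(|x|,1/|x|)$, the sum of $|\sin\omega_1|$ over $k$ is at most $8$, and likewise for $\omega_2$. All the sines in $\sum_k\psi_{\Delta_k}$ thus have absolute values adding up to at most $32$.

Suppose that $|V|\ge E_c$ in the region (\ref{region}). Choose $k$ with $|V|\le\Delta_k<2|V|$. Then $|x_{1,2}|\le2$ and $|x_2-x_1|\ge1/4$, so $|\psi_{\Delta_k}|\ge1/25$.

For $|V|\le E_c$ we use the phase difference $\vartheta=\omega_2-\omega_1$ at width $\Delta=E_c$. Again $|x_{1,2}|\le2$, so
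\[
\vartheta_0\le{\rm sgn}(V)\,\vartheta\le1,\qquad \vartheta_0=V_1/(5E_c).
\]
Let $\Theta(\vartheta)$ be the Fej\'er mean of order $n=\lceil4\pi/\vartheta_0\rceil$ of ${\rm sgn}\sin\vartheta$. It is odd, has degree at most $n$, and satisfies $|\Theta|\le1$. The Fej\'er kernel is bounded by $\pi/(2n\vartheta^2)$, so its mass outside $[-\vartheta_0,\vartheta_0]$ is at most $1/4$. Hence $\Theta\ge1/2$ on $[\vartheta_0,1]$.

Combining the two cases, throughout the region (\ref{region}),
\begin{equation}\label{Psi}
{\rm sgn}(V)\,\Psi\ge\frac1{100},\qquad\Psi=\sum_{k=0}^{k_0}\psi_{\Delta_k}+\frac{\Theta(\vartheta)}{50}.
\end{equation}

\textit{Step 2: a weak diode.} Write $\Psi=\sum_j\beta_j$, where each $\beta_j$ is one of the signed sines or the last term. Then $\sum_j|\beta_j|\le33$. Apply rule (D) to each $t\beta_j$, with $0<t<1$, and multiply the results by rule (B). This gives a junction with at most $N_0=48(k_0+1)+16n$ orbitals. Up to a scalar phase, its scattering matrix is
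\[
\Omega=1+it\Psi\sigma_x+O(t^2).
\]
The error constant is absolute because it involves only $\sum_j|\beta_j|$.

Add one orbital with $P=(1+\sigma_x)/2$, lever arm $1/4$ and $\epsilon=\Delta$. For large $\Delta$ it has $x=-1+O(t^2)$ in the bounded region (\ref{region}). Its scattering matrix $B$ is symmetric, and there it equals $e^{i\pi/4}e^{i\pi\sigma_x/4}+O(t^2)$. The junction $S_0=\Omega^{\rm T}B\Omega$ has at most $2N_0+1$ orbitals and is symmetric for all $E,V$. In the region its transmission is
\[
T_0=\tfrac12+2t\Psi+O(t^2).
\]
Fix $t$ as a small enough absolute constant. Equation~(\ref{Psi}) then gives
\begin{equation}\label{gap}
{\rm sgn}(V)\,(T_0-\tfrac12)\ge t/100\equiv t_0 .
\end{equation}

\textit{Step 3: amplification.} We use the following case of Theorems 3 and 4 of Ref.~\cite{GSLW}, which go back to Ref.~\cite{LYC}. Let $Q$ be a real odd polynomial of degree $l$, with $|Q|\le1$ on $[0,1]$ and $|Q|\ge1$ on $[1,\infty)$. Then there are real $\phi_0,\dots,\phi_l$ such that both off-diagonal entries of
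\begin{equation}\label{qsp}
e^{i\phi_0\sigma_z}\prod_{j=1}^l\left(e^{i\theta\sigma_x}e^{i\phi_j\sigma_z}\right)
\end{equation}
equal $iQ(\sin\theta)$ for all $\theta\in[0,\pi]$. We choose
\[
Q(b)=\frac1Z\int_0^b[4v^2(1-v^2)]^{2m}\,dv,\qquad Q(1)=1,\qquad l=8m+1 .
\]
This polynomial is odd and increasing, so it is admissible. The integrand is at most $e^{-8mt_0^2}$ for $v\in[0,1]$ with $|v^2-\frac12|\ge t_0$, and $1/Z=O(\sqrt m)$. For some $m=O(L)$, therefore, $Q(b)^2\le\delta/2$ when $b^2\le\frac12-t_0$, and $Q(b)^2\ge1-\delta/2$ when $\frac12+t_0\le b^2\le1$.

Being symmetric and unitary, $S_0$ equals $e^{i\alpha\sigma_z}e^{i\theta\sigma_x}e^{i\alpha\sigma_z}$ up to a phase, with $\sin\theta=\sqrt{T_0}$. Its mirror image $\sigma_xS_0\sigma_x$ has the same form with $\alpha\to-\alpha$. Replace the factors $e^{i\theta\sigma_x}$ in Eq.~(\ref{qsp}) alternately by $S_0$ and its mirror image. The inner factors $e^{\pm i\alpha\sigma_z}$ cancel, and one factor $e^{i\alpha\sigma_z}$ remains at each end. The product is thus symmetric, with transmission $Q(\sqrt{T_0})^2$.

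Multiply it on both sides by $e^{-i\phi\sigma_z/2}$, where $\phi=\sum_j\phi_j$. This preserves the symmetry and the transmission. The constant factors now multiply to $1$, so the matrix is a product of $l$ constant unitary conjugates of $S_0$. Rules (B) and (C) realize it by a real junction, which is $\delta$-ideal by Eq.~(\ref{gap}). Its size is at most
\[
2l(2N_0+1)=O\!\left(L\Big[1+\ln\frac{V_2}{V_1}+\frac{L\tau}{V_1}\Big]\right)=O(\Phi),
\]
since $V_2\ge2V_1$. This completes the proof of Eq.~(\ref{main}).

\textit{The rectification ratio.} A second bound is useful when the forward conductance is not close to $1$. With $\ln_+=\max(\ln,0)$, every junction at every temperature satisfies
\begin{equation}\label{ratio}
\int_0^\infty g(V)\ln_+R(V)\,\frac{dV}V\le2\pi^2N .
\end{equation}
In particular, if $g\ge g_0$ and $R\ge R_0$ on $[V_1,V_2]$, then $\ln R_0\le2\pi^2N/[g_0\ln(V_2/V_1)]$.

The proof uses Newman's inequality~\cite{Newman},
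\[
\int_0^\infty\left|\ln\Big|\frac{V+\zeta}{V-\zeta}\Big|\right|\frac{dV}V\le\frac{\pi^2}2\qquad(\zeta\in\mathbb C).
\]
It is an equality for real $\zeta\ne0$, and replacing $\zeta$ by $|\zeta|$ can only increase the integrand. In Eq.~(\ref{lines}), $F=|q/p|^2$ with polynomials $p,q$ of degree at most $N$ in $V$. Summing over their at most $2N$ roots gives $\int_0^\infty|\ln[F(V)/F(-V)]|\,dV/V\le2\pi^2N$. Lines with $F\equiv0$ carry no current and are assigned the value zero. The log-sum inequality and $F\le1$ give
\[
g\ln R\le\Big\langle F(V)\ln\frac{F(V)}{F(-V)}\Big\rangle\le\Big\langle\Big|\ln\frac{F(V)}{F(-V)}\Big|\Big\rangle ,
\]
and integration proves Eq.~(\ref{ratio}).

\textit{Optimality of the constants.} Take $\tau=0$ and all lever arms equal to $1/2$, so that $T$ depends only on $z=E-V/2$. We combine Newman's geometric nodes~\cite{Newman} with classical lattice filter synthesis~\cite{Belevitch}. For $0<\kappa<1$ and $c,z_0>0$, put
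\[
p(z)=c\Big(1+\frac z{z_0}\Big)\prod_{j=0}^n(z+e^{j\kappa}),\qquad q(z)=\prod_{j=0}^n(z-e^{j\kappa}).
\]
The polynomial $p+iq$ has $N=n+2$ roots, none of them real. To a root $\epsilon\mp i\Delta$ assign an orbital (\ref{one}) with $P=(1\pm\sigma_x)/2$. The product of these orbitals has
\[
T=\frac14\left|\frac{p-iq}{p+iq}-1\right|^2=\frac{q^2}{p^2+q^2}.
\]
For $2/\kappa\le\ln|z|\le n\kappa-2/\kappa$, comparison with an integral on each side of $\ln|z|$ gives
\[
\sum_j\ln\left|\frac{|z|+e^{j\kappa}}{|z|-e^{j\kappa}}\right|
\ge\mu\equiv\frac2\kappa\int_\kappa^{1/\kappa}\ln\coth\frac v2\,dv .
\]
As $\kappa\to0$, $\kappa\mu\to\pi^2/2$.

Set $V_1=e^{4\mu+2/\kappa}$ and $V_2=e^{n\kappa-2/\kappa}$; the energy unit is arbitrary. The forward window is $z\in[-V,0]$ and the reverse window is $z\in[0,V]$. In each, the part $|z|<e^{2/\kappa}$ has weight at most $e^{-4\mu}$. For large $z_0$ we obtain, on $[V_1,V_2]$,
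\[
1-g(V)\le c^2e^{-2\mu}+2e^{-4\mu},\qquad g(-V)\le c^{-2}e^{-2\mu}+2e^{-4\mu}.
\]
Now let $n\to\infty$ and then $\kappa\to0$, so that $\ln(V_2/V_1)\sim N\kappa$. For $c=1$ we may take $\delta=3e^{-2\mu}$, and $\Phi/N\to\pi^2$. The lower constant in Eq.~(\ref{main}) is therefore optimal, and so is the constant in Eq.~(\ref{sum}), from which it was derived. For $c^2=e^{2\mu}/\mu$ we have $g\to1$ and $\ln R\ge4\mu(1-o(1))$. This shows that the constant in Eq.~(\ref{ratio}) is optimal too.

\textit{Comparison with earlier designs.} If all levels share one lever arm, as in single-level rectifiers~\cite{Kornilovitch,Garrigues}, reversing the bias shifts $T$ by at most $V$. Equation~(\ref{rho}) gives $|\partial_E\ln\rho_V|\le1/\tau$, and hence $R\le e^{V/\tau}$. No such junction, of any size, is $\delta$-ideal when $V_1<\tau\ln(1/\delta-1)$. The construction with two lever arms has no thermal threshold.

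Next consider $N$ sites in series~\cite{PC,Perrin}, contacted at the ends, with fixed nearest-neighbor hoppings and any voltage profile. Here $S_{21}$ is a constant divided by $\det G^{-1}$. So $1/F$ is a polynomial in $V$ of degree at most $2N$. If the chain is $\delta$-ideal, Eq.~(\ref{lines}) provides a pair $(s,\xi)$ with
\[
F(-V_1)+\frac1{V_2-V_1}\int_{V_1}^{V_2}(1-F)\,dV\le2\delta .
\]
Thus $1/F(-V_1)\ge1/(2\delta)$, while $1/F\le2$ on all but a fraction $\chi=4\delta+2V_1/V_2$ of $[-V_1,V_2]$.

Assume $\chi<1$. By Remez's inequality~\cite{BE}, a polynomial of degree $2N$ that is bounded by $1$ outside a fraction $\chi$ of an interval is bounded by $[(1+\sqrt\chi)/(1-\sqrt\chi)]^{2N}$ on the whole interval. Consequently
\begin{equation}
N_{\rm chain}\ge\frac{L}{4\,{\rm artanh}\sqrt{4\delta+2V_1/V_2}} .
\end{equation}
Take $V_2/V_1=1/\delta=r$ and $\tau\le V_1$. As $r$ grows, every chain needs at least of order $\sqrt r\,\ln r$ sites, whereas Eq.~(\ref{main}) gives a junction with $O(\ln^2r)$ orbitals.

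\section{Conclusions and Outlook}

The voltage drop profile, which sets the positions of the current steps in the two-site model~\cite{PC}, also limits the total rectification of any junction in this class. The resulting lower bound on the size of an ideal diode is attained up to an absolute factor, for every temperature, every accuracy $\delta\le1/25$ and every voltage range of at least one octave. At zero temperature, for very wide ranges and small errors, the leading coefficient is exactly $1/\pi^2$.

The constant $C$ produced by our proof is very large, and the best coefficient of the thermal term remains open. The constructed Hamiltonians have tuned hoppings between many pairs of orbitals. They establish what the model permits, and we do not propose molecules that realize them. Charging effects, self-consistent screening that is nonlinear in the bias, and leads with several channels lie outside the model and are the natural next steps.

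\end{document}
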